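\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\claimhead}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\rn}[1]{\textup{\textsc{(#1)}}}
\newcommand{\ins}[1]{\textup{\textsf{#1}}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\push}{\mathit{push}}
\newcommand{\move}{\mathit{move}}

\begin{document}
\title{Multivalued Consensus with Three Counters\\ or Linearly Many Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{space hierarchy} of Ellen, Gelashvili, Shavit and Zhu ranks a set of
synchronization instructions by the number of memory locations that $n$
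processes need to solve obstruction-free $n$-valued consensus. For counters and
for single bits, the best known algorithms agree on the output one digit at a
time. The resulting logarithmic factor was conjectured to be necessary in both
cases.

We refute both conjectures and determine the correct bounds. With read, write
and increment (or fetch-and-increment), the answer is not $\Theta(\log n)$ but
exactly $3$, for every $n\ge 10$. Three counters that are only read and
incremented suffice for any number of processes and values, whereas two
locations cannot handle three values, even with writes. With single-bit
registers, the answer is not $\Theta(n\log n)$ but $\Theta(n)$.

More generally, $m$-valued consensus takes $\Theta(n+\log_q m)$ registers with
$q$ values each. The construction extends to long-lived objects: every
deterministic object with $s$ bits of state has a linearizable obstruction-free
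implementation from $O(n+s)$ shared bits, which is optimal for compare-and-swap.
\end{abstract}

\section{Introduction}

A process in an asynchronous system always acts on old information. It inspects
the memory, chooses an update, and may perform that update much later, when the
other processes have moved on. Much of the space used by a concurrent algorithm
serves to protect its data against such late updates. It is natural to ask
whether this protection has to be paid once, or once for every bit of data.

We study this question in the setting of Ellen, Gelashvili, Shavit and
Zhu~\cite{EGSZ}. For a set of instructions $\I$, they define $\SP(\I,n)$ as the
least number of locations supporting $\I$ with which $n$ processes can solve
obstruction-free consensus on $n$ values. They determine this number, exactly or
up to one, for many instruction sets. Table~\ref{tab:results} lists cases in
which a large gap remained. In each of them the upper bound comes from running
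$\lceil\log_2 n\rceil$ instances of binary consensus, one for each bit of the
output. An instance takes two counters~\cite{AH,EGSZ} or $2n-1$
bits~\cite{Bowman}. The conclusion of~\cite{EGSZ} conjectures that this cannot
be improved: that the answer is $\Theta(\log n)$ for read, write and increment
(or fetch-and-increment), and $\Theta(n\log n)$ for single-bit registers.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Instructions $\I$ & Known lower & Known upper~\cite{EGSZ} & This paper\\
\hline
\ins{read}, \ins{write}, \ins{increment} & $2$ \cite{EGSZ} & $O(\log n)$ & $=3$ ($n\ge10$)\\
\ins{read}, \ins{write}, \ins{fetch-and-increment} & $2$ \cite{EGSZ} & $O(\log n)$ & $=3$ ($n\ge10$)\\
\ins{read}, \ins{write(0)}, \ins{write(1)} & $n$ \cite{EGZ} & $O(n\log n)$ & $\le 9n+o(n)$\\
\ins{read}, \ins{test-and-set}, \ins{reset} & $n-2$ \cite{OvensSwap} & $O(n\log n)$ & $\le 9n+o(n)$\\
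\hline
\end{tabular}
\medskip
\caption{Bounds on $\SP(\I,n)$.}\label{tab:results}
\end{table}

Our algorithms agree on the whole value at once. They split the memory into a
\emph{dial}, which displays a tentative value in a redundant form, and a
\emph{latch}. A process sets the dial while the latch is open and then tries to
commit by closing the latch. A process that finds another attempt in progress
completes it if it is nearly committed, and undoes it otherwise. Agreement rests
on the observation, familiar from racing counters~\cite{AH,EGSZ}, that a margin
of $n$ absorbs all late updates. The latch is there to secure validity. It lets
the dial pass through values that nobody proposed, with no risk that one of them
is committed.

We make three contributions: (1) a consensus algorithm that uses three
increment-only counters, for any number of processes and values
(Section~\ref{sec:counters}); (2) a matching lower bound, which also allows
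writes and fetch-and-increment (Section~\ref{sec:lower}); and (3) the tight bound
$\Theta(n+\log_q m)$ for $m$-valued consensus from $q$-valued registers,
together with a universal construction of the same size
(Section~\ref{sec:registers}). The lower bound first shows that writes are of no
help with two locations, and then uses the planarity of the grid in which two
counters move. Section~\ref{sec:related} discusses related results and the
questions that remain. All proofs are given in full in the appendices.

\section{The Model}\label{sec:model}

We work in the asynchronous shared-memory model of~\cite{EGSZ}.

\head{Processes and Memory.}
There are $n\ge2$ deterministic processes. In one \emph{step}, a process applies
an instruction to one location and updates its local state. Locations hold
integers. The instruction \ins{read} returns the content of a location,
\ins{write} replaces it, and \ins{increment} adds one to it. The last two return
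nothing, while \ins{fetch-and-increment} adds one and returns the old content. A
\emph{$q$-valued register} holds an element of $\{0,\dots,q-1\}$ and supports
reads and writes. A \emph{configuration} consists of the contents of the
locations and the states of the processes. A process is \emph{poised} to perform
its next step. An execution is \emph{$P$-only} if all its steps are taken by
processes of $P$, and \emph{solo} if they are taken by a single process.

\head{Consensus.}
In $m$-valued consensus, each process has an input in $\{0,\dots,m-1\}$, where
$m\ge2$. The initial memory is fixed, and the initial state of a process depends
only on its identity and its input. A process may \emph{decide} a value, after
which it takes no more steps. All decisions in an execution must be equal
(\emph{agreement}) and must be the input of some process (\emph{validity}). From
every reachable configuration, every process must decide if it runs solo for
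long enough (\emph{obstruction-freedom}~\cite{HLM}).

\head{Notation.}
We write $\SP(\I,n,m)$ for the least number of locations with which this problem
can be solved, so that $\SP(\I,n)=\SP(\I,n,n)$. A set $P$ of processes is
\emph{univalent} in a configuration $C$ if there is a value $w$ such that, in
every $P$-only execution from $C$, the processes of $P$ decide only $w$.

\head{Example: Racing Counters.}
Binary consensus can be solved with one counter for each value. A process first
increments the counter of its input. From then on it increments whichever
counter is ahead, and it decides when the lead reaches $n$. At that point the
other processes can perform at most $n-1$ late increments, which cannot cancel
the lead~\cite[Lemma~3.1]{EGSZ}.

To handle three values, we might assign three distant intervals to the
difference of the two counters. But a process heading for the farthest interval
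may have to cross another one. An observer that arrives at this moment will then
decide a value that nobody proposed. Registers raise the same difficulty, since
interleaved writes of two words can assemble a third. Thus redundancy protects
agreement, but it does not by itself give validity.

\head{Scans and Moves.}
In our algorithms, each process repeatedly takes an atomic \emph{scan} of the
memory and then either returns or \emph{chooses} one \emph{move}, that is, one
increment or one write. It performs this move before its next scan. A move that
has been chosen but not yet performed is \emph{pending}. At most $n$ moves are
pending at any time, and at most $n-1$ just before a scan.

We may treat scans as single steps thanks to known techniques: the double
collect of~\cite{Afek}, and obstruction-free scans from bounded registers
(see~\cite{Bowman,GHHW,OvensScan}). For completeness, Appendix~\ref{app:counters}
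proves the version that we need.

\begin{lemma}\label{lem:scan}
Scans and moves have a linearizable obstruction-free implementation (1) on
counters that are only read and incremented, with no extra location; and (2) on
registers, with $n$ extra binary registers.
\end{lemma}

\section{Consensus with Three Counters}\label{sec:counters}

We use counters $X$, $Y$ and $Z$, initially $0$. The dial is $a=X-Y$ and the
latch is $b=Y-Z$. Incrementing $X$ raises the dial. Incrementing $Y$ lowers the
dial and raises the latch. Incrementing $Z$ lowers the latch and does not affect
the dial.

Every value $w\in\N$ has a mark $a_w=(3n+1)w$ on the dial and a \emph{basin}
\[
T_w=\{(a,b) : |a-a_w|\le n \text{ and } b\ge n+1\}.
\]
The basins are pairwise disjoint. The move $\push(w)$ increments $X$ if the scan
found $a<a_w$, and increments $Y$ otherwise. After each scan, a process with
input $v$ applies the first rule of Table~\ref{tab:counters} whose condition
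holds.

\begin{table}[t]
\centering\small
\fbox{\begin{tabular}{l@{\quad}l@{\qquad}l}
\rn{dec}  & $a=a_w$ for some $w$, and $b\ge 2n$ & decide $w$\\[2pt]
\rn{help} & $(a,b)\in T_w$ for some $w$ & $\push(w)$\\[2pt]
\rn{own}  & $b\le0$, or $a\in\{a_v-1,a_v\}$ & $\push(v)$\\[2pt]
\rn{undo} & otherwise & increment $Z$
\end{tabular}}
\medskip
\caption{Three Counters: Rules for a Process with Input $v$.}\label{tab:counters}
\end{table}

A process that runs alone from the start turns the dial to its own mark while
the latch is low. It then increments $Y$ and $X$ in turn, which keeps the dial
in place and raises the latch until \rn{dec} applies. If $w$ is not an input,
the basin $T_w$ is surrounded by a belt of width $n$ in which every process
applies \rn{undo}, and the pending moves are too few to cross this belt. The
proof is in Appendix~\ref{app:counters}.

\begin{theorem}\label{th:three}
For every $n$, three locations supporting only \ins{read} and \ins{increment}
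solve obstruction-free consensus among $n$ processes with inputs in $\N$.
\end{theorem}

The algorithm uses neither process identities nor a bound on the inputs.

\section{A Lower Bound for Two Locations}\label{sec:lower}

The third counter is needed as soon as there are three values, even if we allow
stronger instructions. The results of this section are proved in
Appendix~\ref{app:lower}.

\begin{theorem}\label{th:lower}
Let $n\ge10$ and $m\ge3$. Obstruction-free $m$-valued consensus among $n$
processes cannot be solved with two locations supporting \ins{read},
\ins{write} and \ins{fetch-and-increment}.
\end{theorem}

Suppose that there is such an algorithm, with locations $X$ and $Y$. We may
assume that $m=3$ and $n=10$. Indeed, further processes can be left unscheduled
and given the input of the first process, which preserves validity. In this
section, an increment means a fetch-and-increment.

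\head{Eliminating Writes.}
A pending write can erase one of the two locations at any moment. The other
location, as long as it is only incremented, passes through all intermediate
contents. Together these facts imply that a few pending writes already fix the
decision.

\begin{lemma}\label{lem:cover}
If four processes are poised to write to the same location in a reachable
configuration $C$, then the set of all other processes is univalent in $C$.
\end{lemma}

\head{Counting Executions.}
Name the processes $p_1,\dots,p_9$ and $r$. The process $r$ serves as an
observer. A \emph{counting execution} starts from an initial configuration and
contains no write and no step of $r$. The configurations that it reaches are
\emph{counting configurations}. The \emph{position} of such a configuration is
the point $(x,y)\in\N^2$ that counts the increments applied to $X$ and to $Y$.
It determines the memory. Its \emph{level} is $x+y$. We view $\N^2$ as a graph,
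in which two points are adjacent if they differ by $(1,0)$ or $(0,1)$.

Let $K_v$ be the set of positions from which $r$, running solo from its initial
state, decides $v$ whatever its own input is. The sets $K_0,K_1,K_2$ are
disjoint. A \emph{region} is a connected component of one of them. A counting
configuration is \emph{stopped} if some $p_i$ has decided, or if at least seven
of the $p_i$ are poised to write.

\begin{lemma}\label{lem:regions}
Let $C$ be a counting configuration.
\begin{enumerate}
\item If the position of $C$ is in $K_v$, then $v$ is the input of some $p_i$.
\item Any seven of the $p_i$ can extend $C$ to a stopped counting configuration,
by steps that depend only on their states and on the position of $C$.
\item If $C$ is stopped, then the positions of $C$ and of all its counting
extensions lie in a single region.
\end{enumerate}
\end{lemma}

We say that $C$ \emph{attains} a region $R$ if some stopped counting extension
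of $C$, possibly $C$ itself, has its position in $R$. By the last item, the
processes in effect agree on a region, and not merely on a value. The valency
argument of~\cite{FLP,Her91} shows that they cannot make a choice between
regions within a bounded number of increments.

\begin{lemma}\label{lem:valency}
Color the regions with two colors. Let $S\subseteq\{0,1,2\}$, and consider the
counting configurations in which every $p_i$ has its input in $S$. Suppose that
there is a $t$ such that none of them of level at least $t$ attains regions of
both colors. Then all regions attained by these configurations have one and the
same color.
\end{lemma}

\head{Barriers in the Plane.}
We apply Lemma~\ref{lem:valency} twice. First, it shows that each value $v$ has
an infinite region, which executions without input $v$ cannot enter. Second, it
shows that such executions all end on the same side of this barrier. But among
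three barriers in the quadrant, one lies between the other two.

To make the last step precise, call \emph{ray} an infinite simple path in $\N^2$
that starts at the origin. If two rays have finitely many points in common, each
has a \emph{tail}, that is, a final segment disjoint from the other ray.

\begin{lemma}\label{lem:plane}
We can associate with every ray $\gamma$ a function
$\side_\gamma:\N^2\setminus\gamma\to\{0,1\}$ so that:
\begin{enumerate}
\item adjacent points outside $\gamma$ have the same side;
\item if $\gamma$ and $\gamma'$ have finitely many points in common, then the
value of $\side_\gamma$ on a tail of $\gamma'$ differs from the value of
$\side_{\gamma'}$ on a tail of $\gamma$.
\end{enumerate}
\end{lemma}

Theorem~\ref{th:lower} follows from these lemmas. Since fetch-and-increment can
be used as an increment, Theorems~\ref{th:three} and~\ref{th:lower} give the
exact answer.

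\begin{corollary}\label{cor:three}
Let $\I$ consist of \ins{read}, at least one of \ins{increment} and
\ins{fetch-and-increment}, and possibly \ins{write}. Then $\SP(\I,n,m)=3$ for
all $n\ge10$ and $m\ge3$.
\end{corollary}

For $m=2$ the answer is $2$, by~\cite[Lemma~3.1 and Theorem~5.1]{EGSZ}. So the
third value costs one location, and all further values cost nothing.

\section{Bounded Registers}\label{sec:registers}

We now turn to $q$-valued registers, for any $q\ge2$. The marks on the dial
become the words of an error-correcting code, and a late write counts as one
error. The results of this section are proved in Appendix~\ref{app:registers}.

\head{Buffers.}
Let $V$ be a set of $m\ge2$ values and let $\dist$ denote Hamming distance. We
use the following instance of Gilbert's bound~\cite{Gilbert}.

\begin{lemma}\label{lem:code}
There is a map $\enc:V\to\{0,\dots,q-1\}^N$ with $N=O(n+\log_q m)$ such that
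$\dist(\enc(v),\enc(w))\ge3n$ whenever $v\ne w$. For $q=2$ we can take
$N=6n+\lceil\sqrt{12n\ln m}+2\ln m\rceil$.
\end{lemma}

A \emph{buffer} consists of a dial of $N$ registers and a latch of $2n$
registers. The latch registers only ever contain $0$ or $1$. The \emph{center}
of a value $w$ is the content $c_w=(\enc(w),1^{2n})$. A buffer with content $z$
\emph{holds} $w$ if $\dist(z,c_w)<n$, and it is \emph{open} if its latch is
$0^{2n}$. A buffer holds at most one value, and an open buffer holds none.

For a content $z$ that is not a center and a value $v$, the write $\move(z,v)$
is given by the first applicable rule in the upper part of
Table~\ref{tab:registers}. When several registers qualify, we take the first. A
\emph{release} is any write of $0$ to a latch register. A release never brings
the buffer closer to any center, however late it is performed.

\begin{table}[t]
\centering\small
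\fbox{\begin{tabular}{l@{\quad}l@{\quad}p{5.7cm}}
\multicolumn{3}{l}{The write $\move(z,v)$:}\\[2pt]
\rn{repair} & $z$ holds some $w$ & set a register that differs from $c_w$ to its value in $c_w$\\
\rn{close} & the dial is $\enc(v)$ & write $1$ to a latch register containing $0$\\
\rn{open} & $z$ is not open & write $0$ to a latch register containing $1$\\
\rn{dial} & otherwise & set a dial register that differs from $\enc(v)$ to its value in $\enc(v)$\\[6pt]
\multicolumn{3}{l}{Operation $o$ of process $p$, when $B_i$ is leading and holds $w=(\sigma,\beta)$:}\\[2pt]
\rn{finish} & $B_i\ne c_w$ & apply \rn{repair} to $B_i$\\
\rn{return} & $\beta_p=e_p$ & return the saved response\\
\rn{recycle} & $B_{i-1}$ is not open & write $0$ to a latch register of $B_{i-1}$ containing $1$\\
\rn{propose} & otherwise & let $(\sigma',\rho)=\delta(\sigma,o)$, save $\rho$, and apply $\move(B_{i+1},v)$ to $B_{i+1}$, where $v=(\sigma',\beta[p:=e_p])$
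\end{tabular}}
\medskip
\caption{Bounded Registers: Rules for Buffers and for Long-Lived Objects.}\label{tab:registers}
\end{table}

The next lemma collects the properties of buffers. Its first two items make no
assumption on what the initially pending writes are. This is what will allow us
to reuse a buffer.

\begin{lemma}\label{lem:buffer}
Consider a buffer, a value $w$, and an interval of an execution.
\begin{enumerate}
\item Suppose that, at the start of the interval, the buffer equals $c_w$ and at
most $n-1$ writes are pending. Suppose that every write to the buffer chosen in
the interval while it holds $w$ is a \rn{repair}. Then it holds $w$ throughout
the interval.
\item Suppose that the buffer is open at the start of the interval. Suppose that
every write to it chosen in the interval is a release, a \rn{repair}, or
$\move(z,v)$ for the scanned content $z$ and some $v\ne w$. Then it never holds
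$w$ in the interval.
\item If $\move(\cdot,v)$ is applied repeatedly to a content $z$, with no other
writes, then the buffer reaches a center. If $z$ holds no value, then $v$ is the
only value held along the way.
\end{enumerate}
\end{lemma}

\head{Consensus.}
We use one buffer, initially filled with zeros. A process with input $v$ scans
the buffer. If the content $z$ is a center $c_w$, it decides $w$. Otherwise it
performs $\move(z,v)$ and scans again. The three items of
Lemma~\ref{lem:buffer} give agreement, validity and obstruction-freedom,
respectively.

\begin{theorem}\label{th:registers}
For all $n,m,q\ge2$, the number of $q$-valued registers needed for
obstruction-free $m$-valued consensus among $n$ processes is
$\Theta(n+\log_q m)$. For $q=2$ it is at most
$9n+\lceil\sqrt{12n\ln m}+2\ln m\rceil$.
\end{theorem}

On a bit, \ins{test-and-set} and \ins{reset} can serve as writes of $1$ and $0$.
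Conversely, both can be simulated by swap, and Ovens~\cite{OvensSwap} proved
that obstruction-free binary consensus needs at least $n-2$ readable binary swap
objects. We therefore obtain the two remaining lines of
Table~\ref{tab:results}.

\begin{corollary}
For single-bit locations supporting $\I=\{\ins{read},\ins{write(0)},\ins{write(1)}\}$ or
$\I=\{\ins{read},\ins{test-and-set},\ins{reset}\}$, we have
$n-2\le\SP(\I,n)\le9n+o(n)$.
\end{corollary}

\head{Long-Lived Objects.}
A deterministic object is given by a finite set of states $\Sigma$, an initial
state $\sigma_0$, and a total function $\delta$ that maps a state and an
operation to a new state and a response. An implementation is
\emph{linearizable} if every completed operation, and possibly some unfinished
ones, can be made to take effect at a point of its execution interval, with the
responses prescribed by $\delta$. It is obstruction-free if every operation that
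runs solo for long enough returns.

We run an unbounded sequence of consensus instances in three buffers
$B_0,B_1,B_2$, indexed modulo $3$, with no round numbers. The values are the
pairs $(\sigma,\beta)\in V=\Sigma\times\{0,1\}^n$. As in~\cite{Her93}, a toggle
bit $\beta_p$ tells process $p$ whether its current operation has been applied.
For this purpose $p$ has a local bit $e_p$, initially $0$, which it flips at
each invocation. Initially $B_0$ is the center of $(\sigma_0,0^n)$, and the
other buffers are filled with zeros.

The buffer $B_i$ is \emph{leading} if it holds a value and $B_{i+1}$ does not.
At most one of three buffers can be leading, and the proof shows that one always
is. To execute an operation, a process repeatedly scans all three buffers and
applies the first applicable rule in the lower part of
Table~\ref{tab:registers}. Thus one buffer keeps the current state, the previous
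one is reopened, and the processes compete for the next one.

\begin{theorem}\label{th:universal}
Every deterministic object with $M$ states has a linearizable obstruction-free
implementation for $n$ processes from $O(n+\log_q M)$ registers with $q$ values
each. For compare-and-swap on $M\ge3$ values, this is optimal up to a constant
factor.
\end{theorem}

For instance, the object may be a memory of $s$ bits whose operations are
arbitrary terminating deterministic transactions. Such transactions can be
executed atomically and without locks using $O(n+s)$ shared read/write bits.

\section{Future and Related Works}\label{sec:related}

Most work on the space complexity of consensus concerns its dependence on the
number of processes. Fich, Herlihy and Shavit~\cite{FHS} proved an
$\Omega(\sqrt n)$ bound for historyless objects and suggested classifying
objects by space. For registers, Zhu~\cite{Zhu} raised the bound to $n-1$, and
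Ellen, Gelashvili and Zhu~\cite{EGZ} raised it to $n$. This is matched by
algorithms with $n$ large registers, each of which can store a whole
input~\cite{AH,BRS}. Ovens~\cite{OvensSwap} proved linear bounds for readable
swap objects of constant size. All these lower bounds already hold for two
values. Theorem~\ref{th:lower} differs in that it is false for two values. Its
proof uses covering arguments in the style of~\cite{BL,FHS,Zhu} and the valency
argument of~\cite{FLP,Her91}. The additional idea is to apply valency to
connected sets of memory contents. Lemma~\ref{lem:plane} is a version of the
usual crossing-parity proof of the Jordan curve theorem for polygons.

Other works study the cost of large values. Aspnes and Ellen~\cite{AE} give
bounds for adopt-commit objects that grow with the number of values. The result
closest to Theorem~\ref{th:universal} is due to Wei and Yavari~\cite{WY}, who
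implement an $m$-valued single-writer register with $r$ readers from
$O(r+\log_q m)$ single-writer $q$-valued registers. Their implementation is
wait-free. Ours is only obstruction-free, but it allows many writers and
arbitrary operations, and for such objects wait-freedom is in general impossible
from registers~\cite{Her91}. Codes have also been used to save space in register
emulations over faulty servers, see~\cite{SCCK}. In our setting the memory is
reliable, and the errors are the late writes of the algorithm itself.

Several questions remain. For $n<10$ and $m\ge 3$, our results and those
of~\cite{EGSZ} only place the number in Corollary~\ref{cor:three} in $\{2,3\}$.
For binary registers and $m=n$, the leading constant lies between $1$ and $9$.
Our register algorithms use process identities to implement scans, and we do not
know whether anonymous processes can solve $n$-valued consensus with $O(n)$
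bits. Finally, we have made no attempt to save time. The solo running time of
the counter algorithm grows linearly with the input, and the trade-off between
the number of counters and the number of steps is open.

\appendix

\section{Proofs of Sections~\ref{sec:model} and~\ref{sec:counters}}\label{app:counters}

A \emph{collect} reads every data location once, in a fixed order.

\begin{proof}[of Lemma~\ref{lem:scan}]
In both cases a move takes effect at its single access to a data location. We
show that a completed scan returns the contents of the data locations at some
point of its execution.

(1) A scan repeats collects until two consecutive ones are equal. Counters never
decrease, so this is the content of the memory between the two collects.

(2) Each process $p$ has a flag $F_p$. To perform a move, a process writes $0$
to all $n$ flags and then writes the data register. To scan, $p$ writes $1$ to
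$F_p$, performs $n$ collects, and reads $F_p$. If the collects are all equal and
$F_p=1$, it returns their common result. Otherwise it starts again.

Only $p$ writes $1$ to $F_p$, so nobody writes $0$ to $F_p$ during a successful
attempt. Hence each other process writes data at most once during that attempt.
One of the $n$ collects therefore contains no data write, and it returns the
contents of the data registers at that time.

In both cases, scans and moves terminate when they run solo.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:three}]
By Lemma~\ref{lem:scan}(1) we may take scans to be atomic. Since $2n\ge n+1$, a
process decides $w$ only after a scan that finds $(a,b)\in T_w$.

\claimhead{Agreement.}
Let $x$, $y$ and $z$ be the numbers of pending increments of $X$, $Y$ and $Z$.
Suppose that a scan leads to the decision $w$. We claim that from then on
\begin{equation}\label{eq:inv}
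a+x\le a_w+n,\qquad a-y\ge a_w-n,\qquad b-z\ge n+1 .
\end{equation}
This holds at the deciding scan, where $a=a_w$, $b\ge2n$ and $x+y+z\le n-1$.
Performing a pending increment does not increase $a+x$, and does not decrease
$a-y$ or $b-z$. Now consider a scan. By~\eqref{eq:inv} it finds $(a,b)\in T_w$,
so the process decides $w$ or chooses $\push(w)$. If it chooses to increment $X$
then $a<a_w$, and if it chooses to increment $Y$ then $a\ge a_w$. As $x,y\le n$
always holds, \eqref{eq:inv} is preserved in both cases. Hence every later
decision is $w$.

\claimhead{Validity.}
Suppose that $w$ is not an input, and let
\[
U_w=\{(a,b): |a-a_w|\le2n \text{ and } b\ge1\}\ \supseteq\ T_w .
\]
In $U_w$ we have $b\ge1$ and $|a-a_u|\ge n+1$ for all $u\ne w$. So a scan that
finds $(a,b)\in U_w\setminus T_w$ enables none of \rn{dec}, \rn{help} and
\rn{own}, and the process chooses to increment $Z$.

Suppose that an execution reaches $T_w$, for the first time in configuration
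$C'$. Let $C$ be the last earlier configuration outside $U_w$. It exists because
initially $b=0$. All scans between $C$ and $C'$ find $(a,b)\in U_w\setminus T_w$.
Thus every increment of $X$ or $Y$ performed between $C$ and $C'$ was pending in
$C$, and there are at most $n$ of these. In $C$ we have $|a-a_w|\ge2n+1$ or
$b\le0$. So in $C'$ we have $|a-a_w|\ge n+1$ or $b\le n$, a contradiction. Hence
$w$ is never decided.

\claimhead{Obstruction-freedom.}
Let a process with input $v$ run solo, and ignore its first move if one is
pending. Repeating $\push(w)$ never lowers $b$. It brings $a$ step by step into
$\{a_w-1,a_w\}$, after which $a$ alternates between these two values and $b$
grows without bound. So if the run enters some $T_w$, it stays there until
\rn{dec} applies.

Suppose that it never enters a basin. As long as $a\notin\{a_v-1,a_v\}$, the
process increments $Z$ when $b>0$ and performs $\push(v)$ when $b\le0$.
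Increments of $Z$ lower $b$ and leave $a$ unchanged, so $a$ eventually enters
$\{a_v-1,a_v\}$. From then on the process only performs $\push(v)$, and the run
enters $T_v$. This is a contradiction.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

We start with the basic covering argument for two locations.

\begin{lemma}\label{lem:block}
If, in a reachable configuration $D$, a process $p$ is poised to write to $Y$
and a process $s$ is poised to write to $X$, then the set of all other processes
is univalent in $D$.
\end{lemma}
\begin{proof}
Any execution of the other processes from $D$ can be followed by the two writes
and then by a solo run of $s$. The writes overwrite the whole memory, so the
decision of $s$ does not depend on that execution. The result follows by
agreement.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cover}]
By symmetry, let $s_1,\dots,s_4$ be poised to write to $X$, and let $P$ be the
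set of the other processes. A \emph{$P$-configuration} is one reached from $C$
by a $P$-only execution.

Suppose that some of the $s_i$ run by themselves, starting from their states in
$C$. The first step overwrites $X$, so their possible executions depend only on
the initial content $y$ of $Y$. Let $f_i(y)$ be the decision of $s_i$ in such a
run when it is solo. This is defined whenever some reachable configuration has
$Y=y$ and has $s_i$ in the same state as in $C$. Call $y$ \emph{$w$-stable} if
there are $i\ne j$ such that, in all such executions of $s_i$ and $s_j$ from
$Y=y$, these two processes decide only $w$.

Call a $P$-configuration \emph{final} if some process of $P$ has decided or is
poised to write to $Y$.

\claimhead{Claim 1. If $D$ is final and $Y=y$ in $D$, then
$f_1(y)=\dots=f_4(y)$. Moreover, if $\val(D)$ denotes this value, then $y$ is
$\val(D)$-stable.}

It suffices to show that every pair $\{s_i,s_j\}$ is univalent in $D$. If a
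process has decided, this follows from agreement, and $\val(D)$ is its decision.
Otherwise some $p\in P$ is poised to write to $Y$, and we apply
Lemma~\ref{lem:block} to $p$ and a third process $s_k$.

\claimhead{Claim 2. If $p\in P$ is poised to write $y$ to $Y$ in a
$P$-configuration $D$, then $y$ is $\val(D)$-stable.}

Run $s_3$ solo from $D$ until it decides $\val(D)$, and then let $p$ write. Now
$Y=y$, and $s_1$ and $s_2$ have not moved. By agreement they can only decide
$\val(D)$.

\claimhead{Claim 3. Let $\alpha$ be a $P$-only execution with no write to $Y$,
from a $P$-configuration to a final configuration $D'$. If the content of $Y$ is
$w$-stable at some point of $\alpha$, then $\val(D')=w$.}

During $\alpha$, the contents of $Y$ form an interval of integers. Its largest
element $y^*$ is the content in $D'$. Let $y$ be the largest $w$-stable element
of this interval, with witnesses $s_i$ and $s_j$, and let $s_k,s_l$ be the other
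two writers. If $y=y^*$, then $\val(D')=f_j(y)=w$.

Otherwise $\alpha$ contains a configuration $D$ in which $Y=y$ and some $p\in P$
is poised to increment $Y$. Run $s_i$ solo from $D$ until it first decides or is
poised to write to $Y$. Let $E$ be the configuration reached, and let $y'\ge y$
be the content of $Y$ in $E$. This run passes through every content $u$ of $Y$
between $y$ and $y'$. At any point we can interrupt it and run $s_j$ solo. By
the choice of $s_i$ and $s_j$, it follows that
\begin{equation}\label{eq:range}
f_j(u)=w\qquad\text{for all } y\le u\le y'.
\end{equation}
The set $\{p,s_j,s_l\}$ is univalent in $E$. This follows from agreement if
$s_i$ has decided, and otherwise from Lemma~\ref{lem:block} applied to $s_i$ and
$s_k$. The value it can decide is $f_j(y')=w$. Now let $p$ perform its increment
from $E$. Then $Y=y'+1$, the processes $s_j$ and $s_l$ have not moved, and by
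themselves they can only decide $w$. So $y'+1$ is $w$-stable. The maximality of
$y$ gives $y'+1>y^*$. Hence $y\le y^*\le y'$, and~\eqref{eq:range} gives
$\val(D')=f_j(y^*)=w$. This proves Claim~3.

\smallskip
Consider now a $P$-only execution from $C$ at the end of which a process of $P$
has decided $w$. Let $D_1,\dots,D_h$ be the configurations just before its
writes to $Y$, where $h\ge0$, and let $D_{h+1}$ be its last configuration. All
of them are final. By Claim~2, the write performed from $D_g$ stores a
$\val(D_g)$-stable content, so $\val(D_{g+1})=\val(D_g)$ by Claim~3. Hence
$\val(D_1)=\val(D_{h+1})=w$.

Take a second such execution, with decision $w'$, and define $D_1'$ in the same
way. By symmetry, assume that the content $y$ of $Y$ in $D_1$ is at most its
content in $D_1'$. Both configurations are reached from $C$ without writing to
$Y$, so $Y$ contains $y$ at some point on the way from $C$ to $D_1'$. By
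Claim~1, $y$ is $w$-stable. By Claim~3, $w'=\val(D_1')=w$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:regions}]
The observer $r$ takes no step in a counting execution, so the execution remains
possible if we change the input of $r$.

(1) Give $r$ the input of $p_1$ and run it solo from $C$. It decides $v$, and we
conclude by validity.

(2) Run the seven processes one after the other, each until it has decided or is
poised to write. Each run is finite by obstruction-freedom. At the end, one of
the seven has decided or all seven are poised to write.

(3) Consecutive positions in a counting execution are equal or adjacent. It is
therefore enough to find a $v$ such that all the positions in question lie in
$K_v$. If some $p_i$ has decided $v$ in $C$, this follows from agreement.
Otherwise seven processes are poised to write, so there is a set $Q$ of four of
them that are poised to write to the same location. Let $v$ be the decision of
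some $p_i\notin Q$ in its solo run from $C$. It does not depend on the input of
$r$. A counting extension of $C$ followed by a solo run of $r$ contains no step
of $Q$. So, by Lemma~\ref{lem:cover}, $r$ decides $v$ in it, whatever its input
is.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:valency}]
We consider only counting configurations in which the $p_i$ have inputs in $S$.
By Lemma~\ref{lem:regions}(2) and~(3), each of them attains some region. Call a
configuration \emph{mixed} if it attains regions of both colors. A
\emph{successor} of $C$ is a configuration $Cp$ obtained by one read or
increment of a process $p\in\{p_1,\dots,p_9\}$.

Suppose that there is a mixed configuration. If every mixed configuration had a
mixed successor, there would be an infinite counting execution that stays below
level $t$. From some point on it would consist of reads only. Some process would
then read an unchanging memory forever without deciding, exactly as in a solo
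run. This contradicts obstruction-freedom. So there is a mixed configuration $C$
with no mixed successor.

By Lemma~\ref{lem:regions}(3), $C$ is not stopped, so every region that it
attains is attained by one of its successors. Hence there are processes $p\ne
p'$ such that $Cp$ attains only regions of one color and $Cp'$ attains only
regions of the other. The two steps are reads or increments. So $Cpp'$ and
$Cp'p$ are counting configurations with the same position, in which the seven
other $p_i$ have the same states. By Lemma~\ref{lem:regions}(2) they attain a
common region, a contradiction.

Thus every configuration attains exactly one color, which is that of the initial
configuration from which it is reached. Two initial configurations that differ
in the input of a single process attain a common region, again by
Lemma~\ref{lem:regions}(2). Changing the inputs one at a time, we find that all
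initial configurations attain the same color.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:plane}]
Define the \emph{abscissa} of a point $(x,y)$ as $x-y$, and that of an edge as
the mean of the abscissae of its ends. ``Left of'' means ``of smaller abscissa''.
\emph{Layer} $t$ is the finite set of edges between levels $t$ and $t+1$.
Distinct points of one level have abscissae at least $2$ apart, so distinct
edges of one layer have distinct abscissae.

Let $z\notin\gamma$ have level $t$. Then $t\ge1$, since $\gamma$ contains the
origin. Let $\ell^+(z)$ and $\ell^-(z)$ be the numbers of edges of $\gamma$ left
of $z$ in layers $t$ and $t-1$, respectively. Together they count, once each,
the edges of $\gamma$ incident with the points of level $t$ left of $z$. Each of
these points has degree $0$ or $2$ in $\gamma$. So $\ell^+(z)$ and $\ell^-(z)$
have the same parity, and we define $\side_\gamma(z)$ to be this parity.

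(1) Let $z,z'\notin\gamma$ be adjacent, of levels $t$ and $t+1$. The only edge
of layer $t$ whose abscissa lies between those of $z$ and $z'$ is the edge
$zz'$, which is not in $\gamma$. Hence $\ell^+(z)=\ell^-(z')$.

(2) Fix tails of the two rays. By (1), $\side_\gamma$ has a constant value
$\epsilon$ on the tail of $\gamma'$, and $\side_{\gamma'}$ has a constant value
$\epsilon'$ on the tail of $\gamma$. Choose $t$ above the levels of the finitely
many points that precede the tails. Let $E$ and $E'$ be the sets of edges of
$\gamma$ and $\gamma'$ in layer $t$. They are disjoint. Both have odd size,
because a ray starts below the layer and eventually stays above it.

Let $e'\in E'$ have lower end $z$. Since $z\notin\gamma$, the edges of $E$ left
of $e'$ are exactly those left of $z$, and their number has parity $\epsilon$.
As $|E'|$ is odd, the number of pairs $(e,e')\in E\times E'$ with $e$ left of
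$e'$ has parity $\epsilon$. Symmetrically, the number of pairs with $e'$ left of
$e$ has parity $\epsilon'$. The total $|E|\,|E'|$ is odd, so
$\epsilon\ne\epsilon'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:lower}]
For each $v\in\{0,1,2\}$, choose a counting execution in which all inputs are
$v$ and which ends in a stopped configuration. Let $\pi_v$ be the finite path
formed by its positions, and let $R_v$ be the region in which it ends. By
Lemma~\ref{lem:regions}(1), the path $\pi_v$ avoids $K_u$ for $u\ne v$. In
particular $R_v\subseteq K_v$.

The region $R_v$ is infinite. Otherwise, give one color to $R_v$ and the other
color to all remaining regions. Levels never decrease, so
Lemma~\ref{lem:valency} applies with $S=\{0,1,2\}$ and with $t$ above all levels
of $R_v$. It implies that $R_0$, $R_1$ and $R_2$ have the same color, which is
false.

The set $\pi_v\cup R_v$ is infinite and connected, and it contains the origin.
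By K\"onig's lemma it contains a ray $\gamma_v$. All but finitely many points of
$\gamma_v$ lie in $R_v$, and $\gamma_v$ avoids $K_u$ for $u\ne v$. So any two of
the three rays have finitely many points in common.

Fix $v$, and let $u$ and $w$ be the other two values. By
Lemma~\ref{lem:plane}(1), the function $\side_{\gamma_v}$ is constant on each
region of $K_u$ and of $K_w$. Color these regions by their side, and color the
regions of $K_v$ arbitrarily. Let $S=\{u,w\}$, and let $t$ be above all levels
of $\pi_v$. A counting execution with inputs in $S$ avoids $K_v$, by
Lemma~\ref{lem:regions}(1). From level $t$ on it therefore avoids $\gamma_v$,
and its side no longer changes. So the hypothesis of Lemma~\ref{lem:valency}
holds. Since $R_u$ and $R_w$ are both attained with inputs in $S$, the function
$\side_{\gamma_v}$ has a single value $\epsilon_v$ on $R_u\cup R_w$.

For $u\ne v$, a tail of $\gamma_u$ lies in $R_u$ and a tail of $\gamma_v$ lies
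in $R_v$. So Lemma~\ref{lem:plane}(2) gives $\epsilon_v\ne\epsilon_u$. Thus
$\epsilon_0,\epsilon_1,\epsilon_2$ are three distinct elements of $\{0,1\}$, a
contradiction.\qed
\end{proof}

\section{Proofs of Section~\ref{sec:registers}}\label{app:registers}

We first establish the properties of codes and buffers.

\begin{proof}[of Lemma~\ref{lem:code}]
Let $W$ be the number of words in a Hamming ball of radius $3n$. If $mW\le q^N$,
we can choose $m$ codewords greedily. For $N\ge30n$, the entropy bound on
binomial sums gives $\sum_{i\le3n}\binom Ni\le2^{N/2}$, and so $W\le
q^{3n}2^{N/2}\le q^{0.6N}$. Hence $N=\max\{30n,\lceil3\log_q m\rceil\}$
suffices.

For $q=2$ and $N=6n+k$, Hoeffding's inequality gives $W\le2^N\exp(-k^2/(2N))$.
It is then enough that $k^2\ge2N\ln m$, that is, $k(k-2\ln m)\ge12n\ln m$. This
holds when $k\ge\sqrt{12n\ln m}+2\ln m$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:buffer}]
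A single write changes the distance to $c_w$ by at most one.

(1) As long as the buffer has held $w$, every write to it chosen in the interval
agrees with $c_w$. Such a write cannot increase the distance to $c_w$, whenever
it is performed. Only the initially pending writes can do so, and the distance
therefore never exceeds $n-1$.

(2) Let $z$ be a content with $n\le\dist(z,c_w)<2n$. It does not hold $w$, and
it is not open. Its dial is at distance more than $n$ from $\enc(v)$ for every
$v\ne w$, so it holds no other value either. Hence \rn{repair} does not apply to
$z$, and for $v\ne w$ the write $\move(z,v)$ is given by \rn{open}. Thus every
write to the buffer chosen in the interval at such a content is a release.

Suppose that the buffer holds $w$ at some time of the interval, and take the
first such time. Take the last earlier time of the interval at which the
distance to $c_w$ is at least $2n$. It exists because the buffer is open at the
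start. All writes to the buffer chosen between these two times are releases,
which cannot decrease the distance. At most $n$ other writes were pending at the
earlier time. So the distance is still at least $n$ at the later time, a
contradiction.

(3) If the buffer holds a value, each \rn{repair} brings it one step closer to
the center of that value. Suppose that it holds none and that its dial is not
$\enc(v)$. Rule \rn{open} increases the distance to every center, so it is
applied until the buffer is open. Rule \rn{dial} leaves the buffer open, so it
is then applied until the dial is $\enc(v)$. No value is held during these two
stages. Once the dial is $\enc(v)$, the buffer can hold no value but $v$, and
\rn{close} and \rn{repair} fill the latch with ones without changing the
dial.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:registers}]
Suppose that a scan finds $c_w$. By Lemma~\ref{lem:buffer}(1), applied from just
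before this scan, the buffer holds $w$ forever, so all later decisions are $w$.
The buffer is initially open, so by Lemma~\ref{lem:buffer}(2) it never holds a
value that is not an input. A solo process decides by
Lemma~\ref{lem:buffer}(3), applied after its pending write if it has one.
Including the flags of Lemma~\ref{lem:scan}(2), the algorithm uses $N+3n$
registers. Lemma~\ref{lem:code} now gives both upper bounds.

For the lower bound, Ellen, Gelashvili and Zhu~\cite{EGZ} proved that
obstruction-free binary consensus among $n$ processes needs at least $n$
registers, of any size. Moreover, let one process run solo with input $v$ until
it decides, necessarily $v$. A second process with input $0$ that then runs solo
must also decide $v$. So the $m$ memory contents left by the first process are
distinct, and there are at least $\log_q m$ registers.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:universal}]
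We have $|V|=2^nM$, so the three buffers and the $n$ flags take
$O(n+\log_q M)$ registers. A compare-and-swap object with $M$ values solves
$(M-1)$-valued consensus, with one value reserved as the initial one. So
optimality follows from Theorem~\ref{th:registers}. It remains to prove
correctness. Buffer indices are taken modulo $3$.

\claimhead{Epochs.}
Let $\tau_0$ be the start of the execution and let $w_0=(\sigma_0,0^n)$. Given
$\tau_t$, let $\tau_{t+1}$ be the time just before the first scan after $\tau_t$
that finds $B_{t+1}$ equal to a center, and let $c_{w_{t+1}}$ be this center.
\emph{Epoch} $t$ is the interval from $\tau_t$ to $\tau_{t+1}$, or the rest of
the execution if there is no such scan. At time $\tau_t$, the buffer $B_t$
equals $c_{w_t}$ and at most $n-1$ writes are pending. We prove the following by
induction on $t$.
\begin{itemize}
\item[$(H_t)$] There is a time $\lambda\le\tau_t$ at which $B_{t+1}$ is open, and
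all writes to $B_{t+1}$ chosen between $\lambda$ and $\tau_t$ are releases.
\end{itemize}
For $t=0$ we take $\lambda=\tau_0$. Assume $(H_t)$. We show that, at every time
$\theta$ of epoch $t$, including its end:
\begin{itemize}
\item[(a)] $B_t$ holds $w_t$;
\item[(b)] if $B_{t+1}$ holds a value $v$, then an earlier scan of epoch $t$
applied \rn{propose} to $B_{t+1}$ with this value $v$, and $B_{t-1}$ holds no
value.
\end{itemize}
We use induction on $\theta$. Consider a scan of the epoch before $\theta$, at
which (a) and (b) hold. If $B_{t+1}$ holds no value at this scan, then $B_t$ is
leading. Otherwise $B_{t+1}$ is leading, because $B_{t+2}=B_{t-1}$ holds no
value. In the latter case $B_{t+1}$ is not a center, by the definition of
$\tau_{t+1}$, so \rn{finish} applies. Hence the writes chosen in the epoch before
$\theta$ are of three kinds only:
\begin{itemize}
\item on $B_t$, repairs;
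\item on $B_{t-1}$, releases;
\item on $B_{t+1}$, repairs and writes chosen by \rn{propose}.
\end{itemize}
Lemma~\ref{lem:buffer}(1) now gives (a) at time $\theta$.
Lemma~\ref{lem:buffer}(2), applied to $B_{t+1}$ from time $\lambda$, shows that
$B_{t+1}$ can only hold a value that has been proposed in the epoch. If there
has been a proposal, then $B_{t-1}$ was open at that scan, and only releases
have been chosen for it since. By Lemma~\ref{lem:buffer}(2) it holds no value at
time $\theta$. This proves (b). If the epoch ends, then $B_{t+1}$ holds a value
at $\theta=\tau_{t+1}$, so there has been a proposal. What we just said about
$B_{t-1}=B_{t+2}$ is then $(H_{t+1})$.

In particular, every scan finds a leading buffer. Moreover, in epoch $t$ the
rules \rn{return} and \rn{propose} are applied only with $w=w_t$.

\claimhead{Linearizability.}
Suppose that epoch $t$ ends. By (b), the value $w_{t+1}$ was proposed in epoch
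$t$ by a process $p$ executing an operation $o$. So $w_{t+1}$ is obtained from
$w_t$ by applying $o$ to the state and flipping the bit $\beta_p$, and no other
bit. Since $\beta_p\ne e_p$ in $w_t$, the operation $o$ cannot return in epoch
$t$. It is thus the operation that $p$ is executing at time $\tau_{t+1}$, and we
let it take effect at that time.

Call $w_t$ the current value during epoch $t$. Its bit $\beta_p$ changes only
when an operation of $p$ takes effect. By induction on the operations of $p$, we
have $\beta_p\ne e_p$ from the invocation of an operation until it takes effect,
and $\beta_p=e_p$ from then until the next invocation, since $p$ makes no
proposal while $\beta_p=e_p$. Hence an operation takes effect at most once, and
it returns only after it has taken effect. If it takes effect at $\tau_{t+1}$,
then its last proposal was made in epoch $t$. So the response that it returns
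was computed by $\delta$ from the state in $w_t$, as required.

\claimhead{Obstruction-freedom.}
Let $p$ run solo, after its pending write if it has one, and let $B_i$ be
leading. The process applies \rn{finish} until $B_i$ is a center. If it does not
return then, it applies \rn{recycle} until $B_{i-1}$ is open. The buffer $B_i$
remains leading, since it still holds a value and $B_{i+1}$ is unchanged. Next,
$p$ applies \rn{propose}, always with the same value $v$, until $B_{i+1}$ holds
a value. By Lemma~\ref{lem:buffer}(3) this happens, and the value is $v$. Now
$B_{i+1}$ is leading, because $B_{i+2}=B_{i-1}$ is open. So $p$ applies
\rn{finish} until $B_{i+1}=c_v$, and then it returns.\qed
\end{proof}

\end{document}
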